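# System-environment dynamics of X-type states under arbitrary noise in noninertial frames

Claude

*Autonomous unpublished manuscript*

## Abstract

The entanglement of Dirac modes is studied when the accelerated qubit undergoes an arbitrary noise channel. It is proved that: (i) for a class of X-type states containing all Bell-diagonal states, the concurrence divided by $\cos r$, where $r$ is the acceleration parameter, never increases with the acceleration, whatever the channel; (ii) for Bell-diagonal states the Unruh effect therefore never delays sudden death, and it can bring about entanglement with the environment only if the environment has exactly three levels; and (iii) an invertible channel makes the Unruh effect harmful for all initial states, ancillas included, if and only if it is parity covariant. It is also found that the X form is necessary for (i) among full-rank states near any pure entangled state. For other X-type states, the acceleration can prolong the life of entanglement by an arbitrarily large factor.

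## I. INTRODUCTION

The entanglement of field modes depends on the motion of the observers who detect them. For Dirac fields the Unruh effect reduces the entanglement between an inertial and an accelerated observer [1]. The same reduction describes an observer hovering near a black hole, so it is useful to know how general it is.

Real qubits are also coupled to environments, which can cause sudden death (SD) of entanglement between the qubits [2] and sudden birth (SB) between the environments [3]. Wang and Jing [4] combined the two effects for Bell-diagonal states under amplitude and phase damping. From plots for several such states they concluded that the Unruh effect damages every type of entanglement, promotes SD and postpones SB. Other particular states and channels have since been examined [5–8].

Two general results are closest to the present work. The factorization law of Konrad *et al.* [9] settles the case of a pure two-qubit state with noise on one side. For a mixed state it gives an upper bound, which does not compare two accelerations. Li and Liu [10] showed that the Unruh channel at a larger acceleration is a post-processing of that at a smaller one, so that every entanglement monotone decreases. Their ordering concerns the Unruh channel alone. In Ref. [4] the noise acts *after* that channel, and then the post-processing need not exist. In fact, an operation inserted between two channels can restore entanglement [11].

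In this paper we prove the conclusion of Ref. [4] on SD for its whole family of states and for every channel on the accelerated qubit, including those for which no post-processing exists. We also determine how far the result extends to environments and to other states. As in Refs. [4, 10], modes are treated as qubits. Alice is inertial, and Rob, with acceleration $a$, detects one Unruh mode of frequency $\omega$,

$$
|0\rangle_U=\cos r\,|0\rangle_I|0\rangle_{II}+\sin r\,|1\rangle_I|1\rangle_{II},\qquad |1\rangle_U=|1\rangle_I|0\rangle_{II}, \tag{1}
$$

where $\cos r=(1+e^{-2\pi\omega/a})^{-1/2}$ in natural units. The amplification found in Ref. [12] uses more general Unruh modes and is a different effect from those below.

Section II collects the facts about channels and concurrence that we need. Section III treats arbitrary noise, other initial states, and the two damping channels. Section IV summarizes the results.

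## II. OPEN SYSTEM DYNAMICS

A qubit coupled to an environment evolves as $|\psi\rangle\to\sum_kM_k|\psi\rangle|k\rangle_E$. The qubit and the environment receive the channels

$$
\Lambda(\varrho)=\sum_kM_k\varrho M_k^\dagger,\qquad \Lambda^c(\varrho)=\sum_{k,l}\mathrm{Tr}(M_k\varrho M_l^\dagger)\,|k\rangle\langle l| .
$$

We take the $M_k$ linearly independent and call their number $d_E\le4$ the number of levels of the environment.

Write $P_j=|j\rangle\langle j|$ and $\mathrm{Ad}_F(\varrho)=F\varrho F^\dagger$. For a map $\Gamma$ on $2\times2$ matrices, $\Gamma^*$ is its Hilbert–Schmidt adjoint, $\mathrm{tr}\,\Gamma$ is its trace as a linear map, and $J(\Gamma)=\frac12\sum_{ij}|i\rangle\langle j|\otimes\Gamma(|i\rangle\langle j|)$.

Tracing Eq. (1) over region II gives the channel

$$
U_t(\varrho)=\begin{pmatrix}\eta\varrho_{00}&\sqrt\eta\,\varrho_{01}\\ \sqrt\eta\,\varrho_{10}&\varrho_{11}+(1-\eta)\varrho_{00}\end{pmatrix},\qquad \eta=\cos^2r=e^{-t}.
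$$

We allow all $t\ge0$. These channels form a semigroup $U_t=e^{tL}$, with

$$
(2L+1)\varrho=2P_1\mathrm{Tr}\varrho-\Delta(\varrho), \tag{2}
$$

where $\Delta$ deletes the off-diagonal entries.

Entanglement is measured by the concurrence $C$ [13], extended homogeneously to unnormalized states. We use the following known facts.

(a) A local filter $F_1\otimes F_2$ multiplies $C$ by $|\det F_1\det F_2|$ [14].

(b) Invertible local filters bring any full-rank two-qubit state to Bell-diagonal form [14].

(c) $C(\tau)\ge2\langle\phi^+|\tau|\phi^+\rangle-\mathrm{Tr}\,\tau$, where $|\phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$. Equality holds if $\tau$ is entangled and Bell diagonal with its largest weight on $\phi^+$ [13, 15].

(d) In dimensions $2\times2$ and $2\times3$, separability is equivalent to positivity of the partial transpose [16].

For $\tau=J(\Gamma)$, the right side of (c) is

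$$
w(\Gamma)=\tfrac12\left[\mathrm{tr}\,\Gamma-\mathrm{Tr}\,\Gamma(I)\right]=-\tfrac12\mathrm{tr}(\Theta\Gamma),
$$

where $\Theta(K)=I\,\mathrm{Tr}K-K$ is the adjugate. Hence, for completely positive (CP) $\Gamma$,

$$
C[J(\Gamma)]\ge w(\mathrm{Ad}_F\Gamma)\qquad\text{whenever }\det F=1. \tag{3}
$$

If $J(\Gamma)$ is entangled and of full rank, *some $F$ gives equality in Eq. (3) and makes $\mathrm{Ad}_F\Gamma$ self-adjoint and positive definite.* To see this, use (b) to write $\Gamma=\mathrm{Ad}_{F_1}\Pi\,\mathrm{Ad}_{F_2}$ with $\det F_i=1$, where $\Pi=\sum_kp_k\mathrm{Ad}_{\sigma_k}$ and $p_0>p_1+p_2+p_3$. The map $\Pi$ is positive definite. For $F=F_2^\dagger F_1^{-1}$, so is $\mathrm{Ad}_F\Gamma=\mathrm{Ad}_{F_2}^*\Pi\,\mathrm{Ad}_{F_2}$. Since $\mathrm{Ad}_{F_2}\Theta\,\mathrm{Ad}_{F_2}^*=\Theta$, we get $w(\mathrm{Ad}_F\Gamma)=w(\Pi)=C[J(\Gamma)]$.

## III. SYSTEM-ENVIRONMENT DYNAMICS OF ENTANGLEMENT

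Let Alice and Rob share the X-type state

$$
\rho=\begin{pmatrix}n_{00}&0&0&z_1\\0&n_{01}&z_2&0\\0&\bar z_2&n_{10}&0\\\bar z_1&0&0&n_{11}\end{pmatrix},\qquad a_i=n_{i0}+n_{i1},
$$

with Alice's index first. Our hypothesis on the state is

$$
(|z_1|+|z_2|)^2\le n_{00}a_1+n_{10}a_0. \tag{4}
$$

Positivity gives $|z_1|^2\le n_{00}n_{11}$ and $|z_2|^2\le n_{01}n_{10}$. So Eq. (4) follows from the simpler condition

$$
|z_1z_2|\le n_{00}n_{10}. \tag{5}
$$

Equation (5) holds whenever $z_1z_2=0$. It also holds for all the Bell-diagonal states $\frac14(I+\sum_{i=1}^3c_i\sigma_i\otimes\sigma_i)$ of Ref. [4], because they have $n_{00}=n_{11}$ and $n_{01}=n_{10}$.

If $a_0a_1=0$, the state is a product. Otherwise a diagonal filter on Alice's qubit turns it into $J(\Phi)$, where $\Phi$ is the channel

$$
\Phi(P_i)=d_iP_0+(1-d_i)P_1,\qquad \Phi(|0\rangle\langle1|)=\lambda|0\rangle\langle1|+\mu|1\rangle\langle0|,
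$$

with $d_i=n_{i0}/a_i$, $\lambda=z_1/\sqrt{a_0a_1}$ and $\mu=z_2/\sqrt{a_0a_1}$. By (a), the filter only multiplies all concurrences by a constant. Equation (4) becomes

$$
(|\lambda|+|\mu|)^2\le\theta\equiv d_0+d_1. \tag{6}
$$

The channel $\Phi$ commutes with $\Delta$ and with $\mathcal Z=\mathrm{Ad}_{\sigma_z}$. We put $D=\Phi^*(P_0)=\mathrm{diag}(d_0,d_1)$.

### A. Arbitrary channel

We first differentiate the bound in Eq. (3). Let $\mathcal M$ be a CP map such that $\Gamma=\mathcal M\Phi$ is self-adjoint. Equation (2) gives $(2L+1)\Phi=2P_1\mathrm{Tr}-\Phi\Delta$. Self-adjointness gives $\mathrm{tr}(\Theta\Gamma\Delta)=2\langle0|\Gamma(P_1)|0\rangle$. Therefore

$$
\frac{d}{dt}\Big[e^{t/2}w(\mathcal MU_t\Phi)\Big]_{t=0}=-\frac T2,\qquad T\equiv\mathrm{Tr}\,\mathcal M(P_1)-\langle0|\Gamma(P_1)|0\rangle. \tag{7}
$$

**Lemma.** *Assume Eq. (6). Let $\mathcal M$ be CP, let $\Gamma=\mathcal M\Phi$ be self-adjoint and positive definite with $w(\Gamma)\ge0$, and let $\mathcal M^*(\Omega)=I$ for some $\Omega\ge0$. Then $T\ge0$.*

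The last hypothesis is what remains of trace preservation after filtering. Since $\Gamma$ is invertible, so is $\mathcal M$, and $\Omega$ is unique. We prove the lemma in two special cases and then connect the general case to them.

*Case 1: $\mathcal M$ commutes with $\mathcal Z$.* By uniqueness, $\Omega$ is diagonal. With $m_{ij}=\langle i|\mathcal M(P_j)|i\rangle$, we have $\sum_i\Omega_{ii}m_{i0}=\sum_i\Omega_{ii}m_{i1}=1$. So $m_{i0}\le m_{i1}$ for at least one $i$. For this $i$ and $j=1-i$,

$$
\langle0|\Gamma(P_1)|0\rangle=\langle i|\Gamma(P_j)|i\rangle=d_jm_{i0}+(1-d_j)m_{i1}\le m_{i1}\le\mathrm{Tr}\,\mathcal M(P_1).
$$

Thus $T\ge0$.

*Case 2: $\Omega$ has rank one.* Rescale $\mathcal M$ so that $\Omega=|u\rangle\langle u|$ for a unit vector $u$. Conjugating $\Gamma$ by a diagonal unitary changes only the phases of $\lambda$ and $\mu$, and preserves $T$ and $w$. So we may take

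$$
|u\rangle=c|0\rangle+s|1\rangle,\qquad |v\rangle=-s|0\rangle+c|1\rangle,\qquad c,s\ge0 .
$$

Define $X=\mathcal M^*(|u\rangle\langle v|)$ and $Y=\mathcal M^*(|v\rangle\langle v|)$. Complete positivity gives $Y\ge X^\dagger X$.

Since $\Gamma=\Phi^*\mathcal M^*$, it sends $|u\rangle\langle u|$, $|u\rangle\langle v|$ and $|v\rangle\langle v|$ to $I$, $X'=\Phi^*(X)$ and $Y'=\Phi^*(Y)$. The symmetry $\mathrm{Tr}[K_1\Gamma(K_2)]=\mathrm{Tr}[\Gamma(K_1)K_2]$ forces, in the basis $(u,v)$,

$$
X'=\begin{pmatrix}0&\xi\\\xi'&\zeta\end{pmatrix},\qquad Y'=\begin{pmatrix}1&\bar\zeta\\\zeta&y\end{pmatrix},\qquad \xi\in\mathbb R. \tag{8}
$$

Here $w(\Gamma)=\xi-1$. Complete positivity of $\Gamma$ gives $Y'\ge X'^\dagger X'$, whose first diagonal entry bounds $\xi'$. Thus

$$
\xi\ge1,\qquad|\xi'|\le1. \tag{9}
$$

From now on matrix indices refer to the basis $|0\rangle,|1\rangle$. We have $\mathrm{Tr}\,\mathcal M(P_1)=1+Y_{11}$ and $\Gamma(P_1)=s^2I+c^2Y'+cs(X'+X'^\dagger)$. Inserting Eq. (8) yields

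$$
\begin{aligned}
T&=Y_{11}+c^2s^2(1-y+2\xi+2\,\mathrm{Re}\,\xi')+2cs(c^2-s^2)\,\mathrm{Re}\,\zeta,\\
\mathrm{Re}\,Y'_{01}&=cs(1-y)+(c^2-s^2)\,\mathrm{Re}\,\zeta .
\end{aligned}
$$

Let $\Sigma=\mathrm{Tr}(Y'-X'^\dagger X')=1+y-\xi^2-|\xi'|^2-|\zeta|^2$. The two formulas combine into

$$
T=Y_{11}+2cs\,\mathrm{Re}\,Y'_{01}+c^2s^2\Big[\Sigma+|\zeta|^2+|\xi+\xi'|^2+2(\xi-1)(1-\mathrm{Re}\,\xi')\Big]. \tag{10}
$$

Next remove the scalar $\alpha=X_{11}$ by writing

$$
X=\alpha I+\hat X,\qquad \hat X=\begin{pmatrix}\delta&\gamma\\\beta&0\end{pmatrix},\qquad Y=\hat Y+\bar\alpha\hat X+\alpha\hat X^\dagger+|\alpha|^2I .
$$

Then $\hat Y\ge\hat X^\dagger\hat X$. With $y_j=\hat Y_{jj}$, this implies

$$
\hat Y-|\beta|^2P_0\ge0,\qquad y_1\ge|\gamma|^2. \tag{11}
$$

Let $X_o$ be the off-diagonal part of $X$, and put $B=\Phi^*(X_o)$. Then $B$ is off-diagonal and $X'=\alpha I+\delta D+B$. Also put $b=cs(B_{01}+B_{10})$ and $\chi=\Phi^*(\hat Y)_{01}$. The terms of Eq. (10) are

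$$
\begin{aligned}
Y_{11}+2cs\,\mathrm{Re}\,Y'_{01}&=y_1+2cs\,\mathrm{Re}\,\chi+|\alpha|^2+2\,\mathrm{Re}(\bar\alpha b),\\
c^2s^2\big(|\zeta|^2+|\xi+\xi'|^2\big)&=c^2s^2|\delta|^2(d_0-d_1)^2+|b|^2,\\
\Sigma&=\theta y_0+(2-\theta)y_1-|\delta|^2(d_0^2+d_1^2)-\mathrm{Tr}B^\dagger B .
\end{aligned}
$$

The second line holds because $|K_{00}-K_{11}|^2+|K_{01}+K_{10}|^2$ is invariant under real rotations of the basis.

The terms in $\alpha$ and $b$ add up to $|\alpha+b|^2$. The equation $\langle u|X'|u\rangle=0$ says that $\alpha+b=-\delta(c^2d_0+s^2d_1)$. We therefore obtain

$$
\begin{aligned}
T={}&\Big[y_1+2cs\,\mathrm{Re}\,\chi+c^2s^2\theta\,(y_0-|\beta|^2)\Big]+c^2s^2\Big[\theta|\beta|^2+(2-\theta)y_1-\mathrm{Tr}B^\dagger B\Big]\\
&+|\delta|^2(c^4d_0^2+s^4d_1^2)+2c^2s^2(\xi-1)(1-\mathrm{Re}\,\xi').
\end{aligned} \tag{12}
$$

All four terms are nonnegative. For the first, Eqs. (6) and (11) give

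$$
|\chi|^2\le(|\lambda|+|\mu|)^2|\hat Y_{01}|^2\le\theta\,y_1(y_0-|\beta|^2),
$$

and the arithmetic–geometric mean inequality applies. For the second, the Schwarz inequality for the unital CP map $\Phi^*$ gives

$$
\mathrm{Tr}B^\dagger B\le\mathrm{Tr}\,\Phi^*(X_o^\dagger X_o)=\theta|\beta|^2+(2-\theta)|\gamma|^2,
$$

and $|\gamma|^2\le y_1$. The third term is clearly nonnegative, and the fourth is so by Eq. (9).

*General case.* Let $\Omega>0$, and consider

$$
\mathcal M_\ell=(1-\ell)\mathcal M+\ell\,\mathcal Z\mathcal M\mathcal Z,\qquad0\le\ell\le\tfrac12 .
$$

These maps are CP. The map $\mathcal M_\ell\Phi=(1-\ell)\Gamma+\ell\,\mathcal Z\Gamma\mathcal Z$ is self-adjoint and positive definite, and neither $w$ nor $T$ depends on $\ell$. Hence $\Omega_\ell=(\mathcal M_\ell^*)^{-1}(I)$ is a continuous family of nonzero Hermitian matrices.

If $\Omega_\ell>0$ throughout, Case 1 applies at $\ell=1/2$. Otherwise $\Omega_\ell$ is positive of rank one at the first $\ell$ where it is singular, and Case 2 applies there. This proves the lemma. ∎

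Now let $\Lambda$ be any qubit channel and put $\hat C(t)=e^{t/2}C[J(\Lambda U_t\Phi)]$. We show that $\hat C$ is non-increasing. By continuity of $C$, we may mix $\Lambda$ with a small amount of the completely depolarizing channel. All the states $J(\Lambda U_t\Phi)$ then have full rank.

Fix $t>0$ with $\hat C(t)>0$, and take the optimal filter $F$ of Sec. II for $\Lambda U_t\Phi$. The map $\mathcal M=\mathrm{Ad}_F\Lambda U_t$ satisfies the hypotheses of the lemma with $\Omega=(FF^\dagger)^{-1}$. For small $\epsilon>0$, Eqs. (3) and (7) give

$$
\hat C(t-\epsilon)\ge e^{(t-\epsilon)/2}\,w(\mathrm{Ad}_F\Lambda U_{t-\epsilon}\Phi)=\hat C(t)+\tfrac12\epsilon\,e^{t/2}T+O(\epsilon^2).
$$

So the upper left Dini derivative of $\hat C$ at $t$ is at most zero. The same is trivially true where $\hat C(t)=0$. A continuous function with this property is non-increasing, which proves our main result.

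**Theorem 1.** *Let $\rho$ be an X-type state satisfying Eq. (4), and let any qubit channel act on Rob's qubit after the Unruh channel. The concurrence of the resulting state obeys*

$$
C(r')\le\frac{\cos r'}{\cos r}\,C(r),\qquad0\le r\le r'<\pi/2. \tag{13}
$$

The factor cannot be improved, since a noiseless Bell state has $C(r)=\cos r$. The mode in region II receives the Unruh channel with $r$ replaced by $\pi/2-r$, followed by $\mathrm{Ad}_{\sigma_x}$. For that mode, $C(r)/\sin r$ is therefore non-decreasing under every channel.

Alice's qubit may be noisy as well. Pauli channels preserve the Bell-diagonal form. A phase-covariant channel, meaning one that commutes with rotations about the $z$ axis, has flip probabilities $p_\uparrow,p_\downarrow$ and multiplies coherences by a number $\kappa$ with $|\kappa|^2\le(1-p_\uparrow)(1-p_\downarrow)$. It multiplies $|z_1z_2|$ by $|\kappa|^2$ and $n_{00}n_{10}$ by at least $(1-p_\uparrow)(1-p_\downarrow)$, so it preserves Eq. (5). This covers both Alice's qubit $A$ and her environment $E_A$ under amplitude damping.

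Consider next Rob's environment $E_R$. If $d_E\le2$, Theorem 1 applies to $\Lambda^c$. If $d_E=4$, an invertible filter on $E_R$ turns the $M_k$ into the four matrices $|i\rangle\langle j|$, and hence turns $\Lambda^c$ into $\varrho\mapsto I\otimes\varrho$. Then $E_R$ is entangled with Alice's output exactly when Rob's mode was so before the noise, and Theorem 1 applies with the identity channel.

**Corollary.** *Take any Bell-diagonal initial state, any phase-covariant or Pauli channel on Alice's side, and any noise on Rob's side. If Alice's output is entangled with Rob's noisy qubit $\tilde R$ at some acceleration, it is so at every smaller acceleration. The same holds for $E_R$ in place of $\tilde R$, provided $d_E\ne3$.*

Along any noisy evolution of this kind, the set of times at which the pair is entangled can only shrink as $r$ grows. So SD never comes later and SB never comes earlier, even when the evolution has memory.

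### B. Other initial states

We first ask whether the X form is needed. Let $\rho$ have full rank. After a filter on Alice's qubit, $\rho=J(\Phi)$ for a general channel $\Phi$. Put $D=\Phi^*(P_0)>0$ and $K=\Phi^*(|1\rangle\langle0|)$, and assume

$$
D\not\ge KK^\dagger. \tag{14}
$$

This open condition holds near every pure entangled state, because there $D$ and $KK^\dagger$ approach mutually orthogonal rank-one projectors.

Choose $Q\in(0,1)$ so that $D-QKK^\dagger$ is positive and singular. This matrix is not zero, since the Schwarz inequality gives $\mathrm{Tr}D\ge\mathrm{Tr}K^\dagger K$. Let the unit vector $\nu$ span its kernel, and let $\langle\cdot\rangle$ denote the expectation in $\nu$.

Suppose that $\langle K\rangle=\langle KD\rangle=0$. The nonzero vector $K^\dagger\nu$ is then orthogonal to both $\nu$ and $D\nu$, so $\nu$ is an eigenvector of $D$. The equation $D\nu=QKK^\dagger\nu$ gives $K\nu^\perp\parallel\nu$. Thus $K$ is off-diagonal in an eigenbasis of $D$, and $\rho$ is of X type up to a unitary on Alice's qubit.

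In every other case we can construct a suitable noise. Set

$$
X=\sqrt Q\,|1\rangle\langle0|+\epsilon xP_0,\qquad Y=(1+\epsilon m)P_0+\epsilon\big(y|1\rangle\langle0|+\bar y|0\rangle\langle1|\big)+\epsilon^{3/2}P_1,
$$

with $m$ real and $x,y$ complex. For small $\epsilon>0$ we have $Y>X^\dagger X$. For small $\kappa>0$, the formulas

$$
\Lambda^*(P_0)=I-\kappa^2Y,\qquad\Lambda^*(|0\rangle\langle1|)=\kappa X,\qquad\Lambda^*(P_1)=\kappa^2Y
$$

then define a channel. Apply the filter $\mathrm{diag}(1,1/\kappa)$ to its output and let $\kappa\to0$. The partial transpose of the state tends to

$$
\frac12\begin{pmatrix}I&X'^\dagger\\X'&Y'\end{pmatrix},\qquad X'=\Phi^*U_t^*(X),\quad Y'=\Phi^*U_t^*(Y).
$$

The matrix $(Y'-X'X'^\dagger)/\eta$ equals $D-QKK^\dagger$ at $\epsilon=0$. By first-order perturbation theory, its lowest eigenvalue is

$$
\epsilon\Big[m\langle D\rangle+2\eta^{-1/2}\,\mathrm{Re}\big(y\langle K\rangle\big)-2\sqrt{\eta Q}\;\mathrm{Re}\big(\bar x\langle KD\rangle\big)\Big]+o(\epsilon).
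$$

We can choose $x$ or $y$ to make the bracket strictly decreasing in $r$. We can then choose $m$ to make it change sign between two prescribed values of $r$. These strict signs persist for small $\epsilon$ and then small $\kappa$, so (d) gives the following.

**Theorem 2.** *Let $\rho$ be a full-rank two-qubit state satisfying Eq. (14) that no invertible filter on Alice's qubit brings to X form. For any $r<r'$ there is a channel on Rob's qubit for which the output is separable at $r$ and entangled at $r'$.*

We next ask which channels are safe for all states. Call $\Lambda$ *parity covariant* if $\Lambda\mathcal Z=\mathrm{Ad}_V\Lambda$ for some unitary $V$. Let $\Lambda$ be invertible as a linear map, with Bloch action $\vec x\mapsto S\vec x+\vec b$. Let $e$ be the Bloch vector of $|1\rangle$, and put $f=Se$ and $g=(S^T)^{-1}e$, so that $f\cdot g=1$.

Parity covariance requires $S(2ee^T-I)S^{-1}=2fg^T-I$ to be a rotation fixing $\vec b$. It is therefore equivalent to $g\parallel f$ and $\vec b\parallel f$.

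The only map connecting two accelerations is $N_t=\Lambda U_t\Lambda^{-1}$, for which $\Lambda U_{t_0+t}=N_t\Lambda U_{t_0}$. It fixes the Bloch vector $x_*=f+\vec b$, and its linear part is

$$
G=\sqrt\eta\,I-(\sqrt\eta-\eta)fg^T .
$$

If $\Lambda$ is parity covariant, $N_t$ is a mixture of the two amplitude damping channels of transmissivity $\eta$ directed towards $\pm f/|f|$. So $N_t$ is a local channel. By (a) and convexity, it multiplies the concurrence by at most $\sqrt\eta$.

Conversely, suppose that $N_t$ is CP for arbitrarily small $t>0$. The block of its process matrix along $\sigma_1,\sigma_2,\sigma_3$ must be positive. Up to a factor and a complex conjugation, this block is

$$
(1-\mathrm{Tr}\,G)I+G+G^T+i[k]_\times=(1-\eta)I-(\sqrt\eta-\eta)(fg^T+gf^T)+i[k]_\times ,
$$

where $k=(I-G)x_*$ and $[k]_\times$ is the cross-product matrix. Positivity of the real part gives $|f||g|\le\eta^{-1/2}$. Letting $\eta\to1$ shows that $g\parallel f$.

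The real part then has eigenvalue $(1-\sqrt\eta)^2$ along $f$ and $1-\eta$ across it. A $2\times2$ minor gives $|x_{*\perp}|^2\le1-\eta$ for the component of $x_*$ perpendicular to $f$. Hence $\vec b\parallel f$, and $\Lambda$ is parity covariant.

A failure of complete positivity can be turned into a growth of entanglement by the construction of Kołodyński, Rana and Streltsov (proof of Theorem 2 in Ref. [17]). Given a Hermitian operator $H$ on an ancilla and the qubit, they construct a state with further ancillas. Its negativity across a fixed cut, after any channel $\mathcal E$ on the qubit, is a fixed multiple of $\|(\mathrm{id}\otimes\mathcal E)H\|_1$. For $H=J(\Lambda^{-1})$ and $\mathcal E=\Lambda U_t$, this norm is $\|J(N_t)\|_1$. It equals $1$ at $t=0$ and exceeds $1$ when $N_t$ is not CP.

**Theorem 3.** *Let $\Lambda$ be an invertible qubit channel. Every entanglement monotone is non-increasing in Rob's acceleration for every initial state, with ancillas allowed on both sides, if and only if $\Lambda$ is parity covariant. In that case Eq. (13) holds for every two-qubit state.*

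For the identity channel this recovers the entanglement ordering of Ref. [10] in region I. Theorem 1 goes further: it holds even when $N_t$ is not a channel.

### C. Amplitude damping

In the model of Ref. [4], each qubit undergoes amplitude damping with probability $p$, and its environment receives amplitude damping with probability $q=1-p$. Both channels are parity covariant. By Theorem 3, for $0<p<1$, Eq. (13) holds for the four pairs $A\tilde R$, $AE_R$, $E_A\tilde R$ and $E_AE_R$, for every initial two-qubit state. The endpoints follow by continuity. This proves the conclusions of Ref. [4] on SD and SB without any restriction on the state.

The pair $\tilde RE_R$ behaves differently. For a Bell-diagonal input, Rob's mode is occupied with probability $n=(1+\sin^2r)/2$. The state of the pair is a mixture of $|00\rangle$ and, with weight $n$, of $\sqrt q\,|10\rangle+\sqrt p\,|01\rangle$. Therefore

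$$
C_{\tilde RE_R}=\sqrt{pq}\,(1+\sin^2r).
$$

This concurrence is reported as zero in Ref. [4]. In fact it grows with the acceleration, so the Unruh effect does not damage every type of entanglement.

The exception $d_E=3$ in the Corollary really occurs. Consider damping with both downward and upward jumps,

$$
M_0=\sqrt{5/6}\,P_0+\sqrt{1/2}\,P_1,\qquad M_1=\sqrt{1/2}\,|0\rangle\langle1|,\qquad M_2=\sqrt{1/6}\,|1\rangle\langle0| .
$$

Take the Werner state $\frac59|\phi^+\rangle\langle\phi^+|+\frac19I$. After the Unruh channel it has $z_2=0$ and

$$
18\,(n_{00},n_{01},n_{10},n_{11},z_1)=(7\eta,\ 9-7\eta,\ 2\eta,\ 9-2\eta,\ 5\sqrt\eta).
$$

The partial transpose of the state of $AE_R$ has two nontrivial blocks, on $\{|00\rangle,|12\rangle\}$ and on $\{|01\rangle,|10\rangle\}$. They are positive exactly when

$$
\big(\tfrac53n_{00}+n_{01}\big)n_{10}\ge z_1^2,\qquad n_{01}\big(n_{10}+\tfrac35n_{11}\big)\ge z_1^2 ,
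$$

that is, when $\eta\ge3/4$ and $28\eta^2+278\eta\le243$.

The pair is thus entangled at $r=0$, separable for $3/4\le\cos^2r\le4/5$, and entangled again for $r>\pi/6$. If Alice's qubit has decayed completely, the same is true of $E_AE_R$. The acceleration then causes an SB between the environments.

### D. Phase damping channel

Phase damping in the number basis is parity covariant, so Theorem 3 applies to it. A slight tilt of the basis changes the picture for states violating Eq. (4). Take the X-type state $\rho\propto|\psi_1\rangle\langle\psi_1|+|\psi_2\rangle\langle\psi_2|$ with

$$
|\psi_1\rangle=\epsilon k_1|00\rangle+|11\rangle,\qquad|\psi_2\rangle=\epsilon k_2|10\rangle+|01\rangle,\qquad k_1>k_2>0 .
$$

Let the noise multiply Rob's coherences by $\sqrt q$ in the basis proportional to $|0\rangle-\epsilon h|1\rangle$ and $|1\rangle+\epsilon h|0\rangle$.

Filter the first basis vector by $1/(\epsilon\cos r)$ and let $\epsilon\to0$. In blocks labelled by Rob's basis, the unnormalized state tends to

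$$
\begin{pmatrix}WW^T&\sqrt q\,W\\\sqrt q\,W^T&I\end{pmatrix},\qquad W=\begin{pmatrix}-z&k_1\\k_2&-z\end{pmatrix},\qquad z=\frac h{\cos r}.
$$

Its partial transpose is positive exactly when $WW^T-qW^TW\ge0$. The first diagonal entry of this matrix is positive, and its determinant is

$$
(1-q)^2(z^2-k_1k_2)^2-q(k_1^2-k_2^2)^2 .
$$

With $h^2=k_1k_2/2$, SD therefore occurs at the value $q_*$ given by

$$
\frac1{\sqrt{q_*}}-\sqrt{q_*}=\frac{k_1^2-k_2^2}{k_1k_2}\,\frac{2\cos^2r}{\cos2r}. \tag{15}
$$

For $q\ne q_*$ the determinant has a strict sign, so separability or entanglement persists for small $\epsilon>0$.

If $q$ decays exponentially in time, the lifetime is proportional to $\ln(1/q_*)$. By Eq. (15), it increases with $r$ and diverges as $r\to\pi/4$. A large finite acceleration and a small $\epsilon$ thus make the lifetime exceed its inertial value by any prescribed factor.

This example also shows that the constant in Eq. (4) is optimal. As $\epsilon\to0$, the ratio of the left side of Eq. (4) to the right side tends to $(k_1+k_2)^2/(k_1^2+k_2^2)$, which approaches $1$ as $k_2/k_1\to0$. Theorem 1 would be false if the right side were multiplied by any constant larger than $1$.

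## IV. SUMMARY

We have studied the system-environment dynamics in a noninertial frame with arbitrary noise on the accelerated qubit. For X-type states obeying Eq. (4), which include every Bell-diagonal state, $C(r)/\cos r$ never increases. For Bell-diagonal states, with phase-covariant or Pauli noise on Alice's side, the Unruh effect thus never delays SD. It never advances SB either, unless Rob's environment has three levels, in which case a Werner state gives a counterexample. The invertible channels under which acceleration degrades the entanglement of all states, ancillas included, are exactly the parity-covariant ones.

Outside these classes the acceleration can create entanglement. It does so, under a suitable channel, for every full-rank state near a pure entangled state that is not of X type up to a filter on Alice's qubit. Under tilted phase damping it can postpone SD by an arbitrarily large factor. Equation (4) has the best possible constant, but we have not shown it to be necessary for each individual X-type state. A complete description of the two-qubit states that obey Eq. (13) under all channels remains open.

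## References

[1] P. M. Alsing, I. Fuentes-Schuller, R. B. Mann, and T. E. Tessier, Phys. Rev. A **74**, 032326 (2006).

[2] T. Yu and J. H. Eberly, Phys. Rev. Lett. **93**, 140404 (2004).

[3] C. E. López, G. Romero, F. Lastra, E. Solano, and J. C. Retamal, Phys. Rev. Lett. **101**, 080503 (2008).

[4] J. Wang and J. Jing, *System-environment dynamics of X-type states in noninertial frames*, arXiv:1105.1216.

[5] M. Ramzan, arXiv:1301.2759.

[6] T. Zhang, H. Yang, and S.-M. Fei, arXiv:2212.14536.

[7] F. Xie, Y. Yang, T. Zhang, and X. Huang, arXiv:2604.05331.

[8] O. Yahyayi Monem, H. Mohammadzadeh, and H. Mehri-Dehnavi, arXiv:2612.20163.

[9] T. Konrad, F. de Melo, M. Tiersch, C. Kasztelan, A. Aragão, and A. Buchleitner, Nat. Phys. **4**, 99 (2008).

[10] S. Li and J.-M. Liu, *Opposite post-processing orders of fermionic horizon channels and their quantum-resource monotonicity*, arXiv:2608.08215.

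[11] M. Gavenda and R. Filip, arXiv:0905.0862; Á. Cuevas *et al.*, arXiv:1707.00161.

[12] M. Montero and E. Martín-Martínez, arXiv:1011.6540.

[13] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[14] A. Kent, N. Linden, and S. Massar, Phys. Rev. Lett. **83**, 2656 (1999); F. Verstraete, J. Dehaene, and B. De Moor, Phys. Rev. A **64**, 010101(R) (2001).

[15] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

[16] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996); M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A **223**, 1 (1996).

[17] J. Kołodyński, S. Rana, and A. Streltsov, *Entanglement negativity as a universal non-Markovianity witness*, arXiv:1903.08663.
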